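# Sets of zeros that force the convergence of a sequence of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be any subset of the complex plane. We show that coefficientwise convergence to a non-zero limit implies locally uniform convergence, for all sequences of polynomials with zeros in $E$, if and only if some non-constant polynomial $q$ with $q(0)=0$ satisfies $\operatorname{Re}q(1/z)\ge0$ on $E\setminus\{0\}$. In that case a bounded number of zeros may lie outside $E$, and an explicit number of coefficients controls the polynomials in the whole plane. This number is best possible for a half plane. The same condition determines the sets for which the Lindwart–Pólya theorem holds. We also show that a real formal power series is entire if a small enough proportion of the zeros of its Appell polynomials are non-real.

## 1. Introduction

We study how the location of the zeros of polynomials affects the way a sequence of them can converge. The notation follows [6]. For an entire function $f$, we write $\mathcal Z(f)$ for its set of zeros and $N(f;X)$ for the number of zeros in $X$, counted with multiplicity. The zero function is regarded as having no zeros. We put $\mathbb H=\{\operatorname{Im}z\ge0\}$, $S_\infty=\{\operatorname{Re}z\ge0\}$ and $D_r=\{|z|<r\}$.

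A sequence $\langle f_n\rangle$ converges *weakly* to a formal power series $f$ if each Maclaurin coefficient of $f_n$ tends to the corresponding coefficient of $f$. It converges *strongly* if it converges locally uniformly in $\mathbb C$. We write $f\ne0$ if $f$ has a non-zero coefficient.

Lindwart and Pólya [11] showed that polynomials with zeros in $\mathbb H$ converge strongly once they converge uniformly on some $D_r$ to a non-zero limit. Pólya [12] gave the analogue for real polynomials with boundedly many non-real zeros. For the half plane, the disk was later replaced by smaller sets; see [4]. Kim, Kim and Lee [6, Theorems 1.1 and 1.2] replaced it by the coefficients at the origin.

**Theorem (Kim–Kim–Lee).** *Let $f_n$ be polynomials with $f_n\to f\ne0$ weakly. Assume either that all $\mathcal Z(f_n)\subset\mathbb H$, or that the $f_n$ are real and $\langle N(f_n;\mathbb C\setminus\mathbb R)\rangle$ is bounded. Then $f_n\to f$ strongly.*

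They also treated zeros in $\{\operatorname{Re}z^p\ge0\}$ when $f(0)\ne0$ [6, Theorem 2.4].

Our first result finds all the sets for which such a theorem is true. Call a polynomial $q$ *admissible* if it is non-constant and $q(0)=0$, and put
$$E_q=\{0\}\cup\{z\ne0:\operatorname{Re}q(1/z)\ge0\}.$$
Call a set *restrictive* if it is contained in $E_q$ for some admissible $q$. Throughout, $d$ is the degree of $q$ and $\ell$ is the order of its zero at the origin.

**Theorem 1.1.** *For a set $E\subset\mathbb C$ the following are equivalent.*

1. *$E$ is restrictive.*
2. *If $f_n$ are polynomials, $f_n\to f\ne0$ weakly and $\langle N(f_n;\mathbb C\setminus E)\rangle$ is bounded, then $f$ represents an entire function and $f_n\to f$ strongly.*
3. *If $f_n$ are polynomials with $f_n(0)=1$ and $\mathcal Z(f_n)\subset E$, and $f_n\to f$ weakly, then $f$ has positive radius of convergence.*

*If $E\subset E_q$, the function $f$ in (2) has order at most $2\ell$.*

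*Remarks.* (i) For $q(w)=iw$ we have $E_q=\mathbb H$. This one case contains both parts of the theorem of Kim, Kim and Lee, and it also covers complex polynomials with boundedly many zeros outside $\mathbb H$. The choice $q(w)=w^p$ gives $\{\operatorname{Re}z^p\ge0\}$, now with exceptional zeros and without the assumption $f(0)\ne0$.

(ii) A compact set $E$ that omits $0$ and does not separate $0$ from $\infty$ is restrictive. Indeed, Runge's theorem gives a polynomial $p$ with $|wp(w)-1|<1$ whenever $1/w\in E$.

(iii) Boundedness in (2) cannot be replaced by any rate of growth. Consider $1+(nz)^{k_n}$ with $k_n\to\infty$ arbitrarily slowly.

The implication (1) $\Rightarrow$ (2) comes from a stronger statement, which involves only finitely many coefficients.

**Theorem 1.2.** *Let $q$ be admissible, let $m,N\ge0$ be integers, let $M\ge1$, and put*
$$K=d(m+2N+2).$$
*There are constants $C_1,C_2$, depending only on $q,m,N,M$, with the following property. If a polynomial $f(z)=\sum a_kz^k$ satisfies*
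$$N(f;\mathbb C\setminus E_q)\le N,\qquad |a_m|\ge1,\qquad |a_k|\le M\quad(0\le k\le K),\tag{1.1}$$
*then $|f(z)|\le C_1\exp(C_2|z|^{2\ell})$ for all $z\in\mathbb C$.*

*Remarks.* (i) For $E_q=\mathbb H$, the value $K=m+2N+2$ is best possible for every $m$ and $N$. The polynomials $z^m(1-(nz)^{2N+2})$ have exactly $N$ zeros outside $\mathbb H$, and their coefficients of index less than $K$ do not depend on $n$.

(ii) For $q(w)=w^d$ and $m=N=0$, the polynomials $1+(nz)^{2d}$ and $(1+z^{2d}/n)^n$ show that neither $K$ nor the exponent $2\ell$ can be lowered. We do not claim that $K$ is optimal for every $q$.

(iii) The case $d=1$, $m=N=0$ is Szász's inequality [13], apart from the values of the constants. Borcea and Brändén [3] and Knese [7] extended that inequality to several variables and to polynomials vanishing at the origin, and Knese sharpened it. These results allow no exceptional zeros.

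Limits of polynomials with zeros in a general set were studied extensively by Korevaar [8, 9, 10], under the assumption of uniform convergence. He treated boundaries of bounded simply connected domains. For unbounded sets he gave conditions on the asymptotic directions under which every entire function with zeros in the set is a limit. Particular classes of sets in the next theorem are covered by that work, but we know of no earlier criterion for arbitrary sets.

**Theorem 1.3.** *Let $E\subset\mathbb C$.*

1. *The following are equivalent:*
   - *every sequence of polynomials with zeros in $E$ that converges uniformly on some $D_r$ to a non-zero limit converges strongly;*
   - *$E\setminus D_r$ is restrictive for every $r>0$.*
2. *If $E\setminus D_r\subset E_q$ for some $r>0$ and some admissible $q$, then every strong limit of polynomials with zeros in $E$ has order at most $2\ell$. Otherwise, every entire function with zeros in $E$ is such a limit.*

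*Remark.* The spiral $E=\{e^{(-1+i)t}:t\ge0\}$ is not restrictive, because the argument of $q(1/z)$ winds indefinitely along it. Each $E\setminus D_r$ is restrictive, by Remark (ii) after Theorem 1.1. So the Lindwart–Pólya theorem holds for this set, while its analogue for weak convergence fails.

The three theorems are proved in Section 2. In Section 3 we strengthen the conjecture of Pólya that was settled in [6].

## 2. Proofs of Theorems 1.1, 1.2 and 1.3

We first bound polynomials with no exceptional zeros (Proposition 2.2) and prove a gap theorem for limits (Proposition 2.5). A rescaling argument then gives Theorem 1.2.

For a polynomial $g(z)=\prod_j(1-w_jz)$, put $s_k(g)=\sum_jw_j^k$ and $\tilde s_k(g)=\sum_j|w_j|^k$. Near the origin,
$$\log g(z)=-\sum_{k\ge1}s_k(g)z^k/k.\tag{2.1}$$
The usual estimate for Weierstrass factors [6, Corollary to Proposition 2.2] gives, for each integer $p\ge2$, a constant $c_p$ such that
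$$|g(z)|\le\exp\Big(\sum_{k<p}|s_k(g)||z|^k+c_p\tilde s_p(g)|z|^p\Big)\qquad(z\in\mathbb C).\tag{2.2}$$

**Proposition 2.1.** *Let $\phi$ be analytic near a closed disk $\Delta$ centered at $0$. Suppose that $\phi$ has a zero of order $\ell\ge1$ at $0$ and $\kappa$ other distinct zeros in $\Delta$. Then there are $C>0$ and a polynomial $\psi$ of degree less than $2\ell+\kappa$, with $\psi(0)=0$, such that*
$$|w|^{2\ell}\le C|\phi(w)|^2+\operatorname{Re}\psi(w)\qquad(w\in\Delta).$$

*Proof.* By interpolation, choose $\psi(w)=w^{2\ell}\chi(w)$ with $\deg\chi<\kappa$ and $\psi(\omega)=|\omega|^{2\ell}+1$ at each of the $\kappa$ zeros $\omega$. If $\kappa=0$, take $\psi=0$. The quotient $(|w|^{2\ell}-\operatorname{Re}\psi(w))/|\phi(w)|^2$ is bounded near $0$, negative near each $\omega$, and continuous elsewhere in $\Delta$. Hence it is bounded above. At the zeros of $\phi$ the inequality is clear. ∎

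For an admissible $q$ and a polynomial $g$ with $g(0)=1$, put
$$\Lambda(g)=\max\{1,\ |s_1(g)|,\ |s_2(g)|^{1/2},\dots,|s_{2d}(g)|^{1/(2d)}\}.$$

**Proposition 2.2.** *There is a constant $C$, depending only on $q$, such that*
$$\tilde s_{2\ell}(g)+\tilde s_{2d}(g)\le C\Lambda(g)^{2d}$$
*whenever $g(0)=1$ and $\mathcal Z(g)\subset E_q$.*

*Proof.* Apply Proposition 2.1 to $q$ on a disk containing all its zeros in the interior. Since $\kappa\le d-\ell$, we have $\deg\psi<2d$. On the disk, $|w|^{2d}$ is at most a constant times $|w|^{2\ell}$. Outside it, $|w|^{2\ell}+|w|^{2d}+|\psi(w)|$ is at most a constant times $|q(w)|^2$. After multiplying $\psi$ by a positive constant, we therefore have
$$|w|^{2\ell}+|w|^{2d}\le C'|q(w)|^2+\operatorname{Re}\psi(w)\qquad(w\in\mathbb C).\tag{2.3}$$
The numbers $u_j=q(w_j)$ have non-negative real parts. Hence, as in Szász's argument,
$$\sum|u_j|^2=2\sum(\operatorname{Re}u_j)^2-\operatorname{Re}\sum u_j^2\le2\Big|\sum u_j\Big|^2+\Big|\sum u_j^2\Big|.$$
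The sum $\sum u_j$ is a fixed linear combination of $s_1(g),\dots,s_d(g)$. The sums $\sum u_j^2$ and $\sum\psi(w_j)$ are fixed linear combinations of $s_1(g),\dots,s_{2d}(g)$. Summing (2.3) over the $w_j$ gives the result. ∎

The next proposition is a classical extension of the Hermite–Biehler theorem. We include its short proof.

**Proposition 2.3.** *If $f=U+iV$ with real polynomials $U,V$, then $N(U;\mathbb C\setminus\mathbb R)\le2N(f;\mathbb C\setminus\mathbb H)$.*

*Proof.* We may assume $U\ne0$. Let $n=\deg f$ and $\nu=N(f;\mathbb C\setminus\mathbb H)$. Suppose first that $f$ has no real zeros and that its leading coefficient is not purely imaginary. Along $\mathbb R$ the argument of $f$ changes by $(n-2\nu)\pi$, and its limits at $\pm\infty$ are not congruent to $\pi/2$ modulo $\pi$. So $U$, which has degree $n$, has at least $n-2\nu$ real zeros.

In general, apply this case to $e^{i\varepsilon}f(z-i\varepsilon)$ for small $\varepsilon>0$. Then let $\varepsilon\to0$ and use Hurwitz's theorem. ∎

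The $n$-th *Jensen polynomial* of a formal power series $f=\sum a_kz^k$ is
$$J(f,n)(z)=\sum_{k=0}^n\frac{n!}{(n-k)!}a_kz^k.$$
We use the following consequence of the Hermite–Poulain theorem [6, Proposition 3.1]: for every real polynomial $f$ and every $n$,
$$N(J(f,n);\mathbb C\setminus\mathbb R)\le N(f;\mathbb C\setminus\mathbb R).\tag{2.4}$$

**Proposition 2.4.** *Let $H(z)=\sum c_kz^k$ be a strong limit of polynomials with at most $N$ zeros outside $S_\infty$. Suppose that $c_k\ne0$ for some $k\le m$, and that $c_k=0$ for $m<k\le m+2N+2$. Then $H$ is a polynomial of degree at most $m$.*

*Proof.* By a rotation we may replace $S_\infty$ with $\mathbb H$. If the assertion fails, there are consecutive non-zero coefficients $c_j$ and $c_{j+p}$ with $p\ge2N+3$. After multiplying by a constant, we may assume that both have non-zero real part.

Let $u(z)=\sum(\operatorname{Re}c_k)z^k$. Then $u^{(j)}(z)=\alpha+\beta z^p+O(z^{p+1})$ with $\alpha\beta\ne0$. By Proposition 2.3 and Rolle's theorem, $u^{(j)}$ is a weak limit of real polynomials with at most $2N$ non-real zeros. By (2.4) and Hurwitz's theorem,
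$$J(u^{(j)},p)(z)=\alpha+p!\,\beta z^p$$
has at most $2N$ non-real zeros. But it has at least $p-2>2N$ of them. ∎

To pass from $S_\infty$ to $E_q$ we use a Tschirnhaus transformation; for $q(w)=w^d$ it is Graeffe's. Since $q(0)=0$, the polynomial
$$R(z,\zeta)=z^d-\zeta z^dq(1/z)$$
is monic of degree $d$ in $z$. Let $z_1(\zeta),\dots,z_d(\zeta)$ be its roots, and put
$$T_qh(\zeta)=\prod_{i=1}^dh(z_i(\zeta)).$$
The map $T_q$ is multiplicative, and it sends $z-a$ to $(-1)^dR(a,\zeta)$. For $a=0$ this is a non-zero multiple of $\zeta$. For $a\ne0$ it is a non-zero multiple of $1-\zeta q(1/a)$. So if $h$ is a polynomial, then so is $T_qh$, and
$$N(T_qh;\mathbb C\setminus S_\infty)\le N(h;\mathbb C\setminus E_q).\tag{2.5}$$

**Proposition 2.5.** *Let $q_n$ be admissible polynomials of degree $d$ that converge to $cw^d$, where $c\ne0$. Let $h_n$ be polynomials with $N(h_n;\mathbb C\setminus E_{q_n})\le N$ that converge strongly to a function $h$ of order at most $2d$. Suppose that*
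$$h(z)=Q(z)+O(z^{K+1})\qquad(z\to0),$$
*where $K=d(m+2N+2)$ and $Q\ne0$ is a polynomial of degree at most $m$. Then $h$ is a polynomial of degree at most $m$.*

*Proof.* Let $\omega=e^{2\pi i/d}$. The roots of a monic polynomial depend continuously on its coefficients. Hence $T_{q_n}h_n$ converges strongly to the entire function $H$ defined by
$$H(z^d/c)=\prod_{k=0}^{d-1}h(\omega^kz).$$
The right side differs by $O(z^{K+1})$ from $\prod_kQ(\omega^kz)$, which is a non-zero polynomial in $z^d$ of degree at most $m$. By (2.5) and Proposition 2.4, $H$ is a non-zero polynomial of degree at most $m$. This finishes the proof if $d=1$.

Let $d\ge2$. The product above has at most $dm$ zeros, so $h$ has at most $m$. By Hadamard's theorem, $h=Pe^F$ with polynomials $P,F$ such that $\deg P\le m$ and $\deg F\le2d$. The polynomial
$$(P'+F'P)Q-PQ'=e^{-F}(h'Q-hQ')$$
is $O(z^K)$ at the origin, and its degree is at most $2m+2d-1<K$. So it vanishes identically, and $h/Q$ is constant. ∎

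The following proof uses a rescaling in the spirit of Zalcman's lemma [15].

*Proof of Theorem 1.2.* Let $f$ satisfy (1.1). List its zeros in $E_q$, with multiplicity, in order of non-decreasing modulus. Delete the first $m$ of them, or all of them if there are fewer than $m$. Since $a_m\ne0$, none of the remaining zeros is $0$. Let $g$ be the polynomial with exactly these remaining zeros and $g(0)=1$. Then
$$f=Pg,\qquad\deg P\le m+N,\qquad\mathcal Z(g)\subset E_q.$$

We claim that $\Lambda(g)$ is bounded over all $f$ satisfying (1.1). Suppose instead that there are $f_n=P_ng_n$ with $1<\Lambda_n=\Lambda(g_n)\to\infty$. Put $G_n(z)=g_n(z/\Lambda_n)$. Then
$$\max_{1\le k\le2d}|s_k(G_n)|=1,$$
and $\tilde s_{2d}(G_n)\le C$ by Proposition 2.2. By (2.2) and Montel's theorem, we may assume that $G_n\to G$ strongly, where $G(0)=1$ and $G$ has order at most $2d$. The function $G$ is not constant, for otherwise every $s_k(G_n)$ would tend to $0$.

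Let $\gamma_n$ be the largest modulus of a coefficient of $P_n(z/\Lambda_n)$. We may assume that $P_n(z/\Lambda_n)/\gamma_n$ converges to a polynomial $P_\infty\ne0$ of degree at most $m+N$. Then
$$h_n(z):=f_n(z/\Lambda_n)/\gamma_n\to h(z):=P_\infty(z)G(z)$$
strongly. If $b_{n,k}$ are the coefficients of $h_n$, then (1.1) gives
$$|b_{n,k}|\le M\Lambda_n^{m-k}|b_{n,m}|\to0\qquad(m<k\le K).$$
Also, $h$ vanishes at the origin to order at most $m+N\le K$. Hence $h=Q+O(z^{K+1})$ for a polynomial $Q\ne0$ of degree at most $m$.

Put $q_n(w)=\Lambda_n^{-d}q(\Lambda_nw)$. Then $E_{q_n}=\Lambda_nE_q$, so $h_n$ has at most $N$ zeros outside $E_{q_n}$. Moreover, $q_n$ converges to the leading term of $q$. By Proposition 2.5, $h$ is a polynomial of degree at most $m$.

It follows that $G=h/P_\infty$ is a non-constant polynomial, so it has a zero in some disk $D_r$. For large $n$, $G_n$ also has a zero in $D_r$. Then exactly $m$ zeros were deleted in forming $g_n$, and their moduli do not exceed that of any zero of $g_n$. So $h_n$ has at least $m+1$ zeros in $D_r$. By Hurwitz's theorem $h$ has at least $m+1$ zeros, a contradiction. This proves the claim.

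By the claim, Proposition 2.2 and (2.2) with $p=2\ell$, we have $|g(z)|\le a\exp(b|z|^{2\ell})$ with $a,b$ independent of $f$. Cauchy's inequalities and $g(0)=1$ then bound the Maclaurin coefficients of $1/g$ up to index $m+N$. Since $P=f/g$ has degree at most $m+N\le K$, its coefficients are bounded independently of $f$. The theorem follows. ∎

*Proof of Theorem 1.1.* Assume (1), say $E\subset E_q$, and let $f_n\to f$ be as in (2). After multiplication by a constant, some coefficient of $f$, say the $m$-th, equals $2$. Then (1.1) holds for all large $n$ with fixed $M$ and $N$. By Theorem 1.2 and Montel's theorem, every subsequence has a strongly convergent subsequence. Each limit has Maclaurin series $f$ and order at most $2\ell$. This proves (2) and the last assertion of the theorem. Clearly (2) implies (3).

Now suppose that $E$ is not restrictive, and let $W=\{1/a:a\in E,\ a\ne0\}$. For each $n$, the convex cone generated by the vectors $(w,w^2,\dots,w^n)$, $w\in W$, is all of $\mathbb C^n$. Otherwise it would lie in a half space $\{\operatorname{Re}\sum_k\alpha_kx_k\ge0\}$ with $\alpha\ne0$, and $E$ would lie in $E_q$ for $q(w)=\sum_k\alpha_kw^k$. So there are finitely many $w_j\in W$ and $t_j\ge0$ with
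$$\sum_jt_jw_j^k=0\quad(1\le k<n),\qquad\sum_jt_jw_j^n=1.$$
By Dirichlet's approximation theorem, there are arbitrarily large integers $\nu$ for which all the $\nu t_j$ are as close as we wish to integers $m_j\ge0$. Hence $p_n(z)=\prod_j(1-w_jz)^{m_j}$ can be chosen so that $|s_k(p_n)|\le2^{-n}$ for $k<n$, while $|s_n(p_n)|$ is as large as we wish.

Choose $p_1,p_2,\dots$ successively so that $f_n=p_1\cdots p_n$ satisfies $|s_n(f_n)|\ge n!+1$. Then $\sigma_k=\lim_ns_k(f_n)$ exists for every $k$, and $|\sigma_k|\ge k!$. By (2.1), $f_n$ converges weakly to the formal series $\exp(-\sum\sigma_kz^k/k)$. This series has radius of convergence $0$, since its formal logarithm does. Thus (3) fails. ∎

For Theorem 1.3 we must round real multiplicities to integers while controlling all the power sums at once. We use the iterative rounding method of Beck and Fiala [2] and of Bárány and Grinberg [1].

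**Proposition 2.6.** *If $|w_j|\le1/r$ and $t_j\ge0$ for $1\le j\le n$, there are integers $m_j\ge0$ such that*
$$\Big|\sum_j(m_j-t_j)w_j^k\Big|\le2k\,r^{-k}\qquad(k=1,2,\dots).$$

*Proof.* Put $t^{(k)}=(t_1,\dots,t_n)$ for $k\ge n$. For $k=n-1,\dots,0$, consider the polytope of all $x\in\prod_j[\lfloor t_j\rfloor,\lfloor t_j\rfloor+1]$ such that

- $x_j=t^{(k+1)}_j$ whenever $t_j^{(k+1)}$ is an integer, and
- $\sum_jx_jw_j^i=\sum_jt_jw_j^i$ for $1\le i\le k$.

It contains $t^{(k+1)}$. Let $t^{(k)}$ be one of its extreme points. The second condition consists of $2k$ real equations, so $t^{(k)}$ has at most $2k$ non-integer coordinates.

Take $(m_j)=t^{(0)}$. For each $k\ge1$, this vector differs from $t^{(k)}$ in at most $2k$ coordinates, and by at most $1$ in each. Since $\sum_jt_j^{(k)}w_j^k=\sum_jt_jw_j^k$, the bound follows. ∎

**Proposition 2.7.** *Suppose that $E\setminus D_r$ is not restrictive. Let $F$ be analytic in $D_r$ with $F(0)=0$, and let $0<\rho<r$ and $\varepsilon>0$. Then there is a polynomial $g$ with $g(0)=1$, $\mathcal Z(g)\subset E\setminus D_r$ and*
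$$|\log g(z)-F(z)|\le\varepsilon+\frac{2|z|}{r-|z|}\qquad(|z|\le\rho).$$

*Proof.* The set $W=\{1/a:a\in E\setminus D_r\}$ is non-empty and lies in $\Delta=\overline{D_{1/r}}$. Let $X$ be the Banach space of complex sequences $(x_k)_{k\ge1}$ with norm $\sum|x_k|\rho^k$. We show that the convex cone generated by the sequences $(w^k)_{k\ge1}$, $w\in W$, is dense in $X$.

If it is not, the Hahn–Banach theorem gives a non-zero series $\phi(w)=\sum_{k\ge1}\phi_kw^k$ with $|\phi_k|\le\rho^k$ and $\operatorname{Re}\phi\ge0$ on $W$. This function is analytic near $\Delta$. With $L=2\max_\Delta|\phi|$, we have on $W$
$$\operatorname{Re}(L\phi-\phi^2)=(L-2\operatorname{Re}\phi)\operatorname{Re}\phi+|\phi|^2\ge|\phi|^2.$$
Take $\ell$, $C$ and $\psi$ from Proposition 2.1, applied to $\phi$. Then $\Phi=C(L\phi-\phi^2)+\psi$ satisfies $\Phi(0)=0$ and $\operatorname{Re}\Phi(w)\ge|w|^{2\ell}$ on $W$. A sufficiently long partial sum $q$ of the Maclaurin series of $\Phi$ satisfies $|q(w)-\Phi(w)|\le\frac12|w|^{2\ell}$ on $\Delta$. Hence $\operatorname{Re}q>0$ on $W$. So $q$ is admissible and $E\setminus D_r\subset E_q$, a contradiction.

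Write $F(z)=-\sum\sigma_kz^k/k$. Then $(\sigma_k)\in X$, so there are finitely many $w_j\in W$ and $t_j\ge0$ with
$$\sum_k\Big|\sum_jt_jw_j^k-\sigma_k\Big|\rho^k<\varepsilon.$$
Take $m_j$ from Proposition 2.6 and put $g(z)=\prod_j(1-w_jz)^{m_j}$. By (2.1), for $|z|\le\rho$ we have $|\log g(z)-F(z)|\le\varepsilon+2\sum_{k\ge1}(|z|/r)^k$. ∎

*Proof of Theorem 1.3.* Suppose that $\mathcal Z(f_n)\subset E$ and that $f_n\to f\ne0$ uniformly on $D_{2r}$. Then $f_n\to f$ weakly, and $\langle N(f_n;D_r)\rangle$ is bounded by Hurwitz's theorem. If $E\setminus D_r\subset E_q$, Theorem 1.1 applied to $E\setminus D_r$ shows that $f_n\to f$ strongly and that $f$ has order at most $2\ell$. This proves the sufficiency in (1) and the first assertion of (2).

Next suppose that some $E\setminus D_r$ is not restrictive. Apply Proposition 2.7 with $F(z)=3z/(r-z)$, $\varepsilon=1$ and $\rho=\rho_n\uparrow r$. The resulting polynomials are locally bounded in $D_r$. So a subsequence converges locally uniformly there to a function $f$ with $f(0)=1$ and
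$$\log|f(x)|\ge\frac{x}{r-x}-1\qquad(0<x<r).$$
This subsequence converges uniformly on $D_{r/2}$, but it cannot converge strongly. This proves the necessity in (1).

Finally, suppose that no $E\setminus D_r$ is restrictive, and let $f\ne0$ be entire with $\mathcal Z(f)\subset E$. For $n\ge2$, write $f=P_ne^{F_n}$ on $D_{n^2}$, where $P_n$ is a polynomial with zeros in $E$ and $F_n(0)=0$. Proposition 2.7, with $r=n^2$, $\rho=n$ and $\varepsilon=1/n$, gives polynomials $g_n$ with zeros in $E$ such that $|\log g_n-F_n|\le3/(n-1)$ on $D_n$. Hence $P_ng_n\to f$ strongly. ∎

## 3. Non-real zeros of Appell and Jensen polynomials

The $n$-th *Appell polynomial* of a formal power series $f=\sum a_kz^k$ is $A(f,n)(z)=z^nJ(f,n)(1/z)$. For real $f$, put
$$N_n=N(A(f,n);\mathbb C\setminus\mathbb R)=N(J(f,n);\mathbb C\setminus\mathbb R).$$
Pólya [12] conjectured that if $\langle N_n\rangle$ is bounded, then $f$ converges and is a real polynomial times a function of the Laguerre–Pólya class. He had proved this for convergent series, so the open point was convergence. It was settled in [6, Theorem 3.6].

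We show that convergence persists when a fixed positive proportion of the zeros is non-real. Related questions for partial sums were treated by Weisner [14] and Edrei [5]. Our use of the inequality of the means follows Weisner, and the indices are chosen in the manner of Pólya peaks.

**Theorem 3.1.** *Let $f$ be a real formal power series, let $\delta=\limsup N_n/n$, and let $\rho>2$. If*
$$\delta<\Big(\frac{\rho-2}{2e^2\rho}\Big)^{\rho/(\rho-2)},$$
*then $f$ represents an entire function of order at most $\rho$.*

*Proof.* The case $f=0$ is trivial. If $f=z^mf_1$, then $A(f,n)$ is a non-zero multiple of $A(f_1,n-m)$ for $n\ge m$. So we may assume that $a_0=1$.

Suppose that the conclusion fails. Then $\beta_k=k^{1/\rho}|a_k|^{1/k}$ is unbounded, so $\beta_n=\max_{1\le k\le n}\beta_k>0$ for infinitely many $n$. For such an $n\ge2$, put $r=|a_n|^{-1/n}$ and
$$g(z)=J(f,n)(rz/n)=\sum_{k=0}^nb_kz^k=\prod_{j=1}^n(1-w_jz),\qquad|w_1|\ge\dots\ge|w_n|.$$
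Exactly $N_n$ of the $w_j$ are non-real, and
$$|b_k|\le(n/k)^{k/\rho}\quad(1\le k\le n),\qquad|b_n|=n!/n^n\ge e^{-n}.$$
The first of these bounds gives
$$|w_1|\le2n^{1/\rho},\qquad|s_2(g)|=|b_1^2-2b_2|\le3n^{2/\rho}.$$
Since $k\log(x/k)\le x/e$ for $x>0$, it also gives
$$|g(z)|\le(n+1)\exp\big(n|z|^\rho/(e\rho)\big).$$

Jensen's formula on the circle $|z|=e^{1/\rho}/|w_j|$ now yields $j\le\rho\log(n+1)+n|w_j|^{-\rho}$. With $L=\lceil\rho\log(n+1)\rceil$, we obtain $|w_j|^\rho\le n/(j-L)$ for $j>L$. Therefore
$$\sum_{j\le N_n}|w_j|^2\le4Ln^{2/\rho}+\sum_{i=1}^{N_n}\Big(\frac ni\Big)^{2/\rho}\le o(n)+\frac{\rho n}{\rho-2}\Big(\frac{N_n}{n}\Big)^{1-2/\rho}.$$
On the other hand, the inequality of the arithmetic and geometric means gives
$$ne^{-2}\le n|b_n|^{2/n}\le\tilde s_2(g)=\operatorname{Re}s_2(g)+2\sum_j(\operatorname{Im}w_j)^2\le o(n)+2\sum_{j\le N_n}|w_j|^2.$$
Dividing by $n$ and letting $n\to\infty$ through the chosen indices, we find
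$$e^{-2}\le\frac{2\rho}{\rho-2}\,\delta^{1-2/\rho}.$$
This contradicts the hypothesis. ∎

Letting $\rho\to\infty$ and $\rho\to2$ gives the following.

**Corollary.** *If $\limsup N_n/n<1/(2e^2)$, then $f$ represents an entire function of finite order. If $N_n=o(n)$, the order is at most $2$.*

*Remarks.* (i) Since $N_n\le n$ for every series, the linear rate is best possible. We do not claim that the constant $1/(2e^2)$ is. The order $2$ is attained by $e^{-z^2}$, for which $N_n=0$.

(ii) Theorem 3.1 and its corollary hold for complex series if $N_n$ is replaced by $2N(J(f,n);\mathbb C\setminus\mathbb H)$. To see this, write $f=u+iv$ with real series $u,v$, and apply Proposition 2.3 to $J(f,n)$ and $-iJ(f,n)$.
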